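\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{claim}{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sign}{\operatorname{sign}}

\title[Surface-links that are not concordant to smooth links]{Surface-links in the 4-sphere that are not concordant to smooth links}
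\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a locally flat link of two surfaces in the $4$-sphere need not be concordant to any smooth link, even if both components are unknotted. This follows from a solution, in both categories, of Whitney's problem on normal Euler numbers for two-component links that contain a projective plane.
\end{abstract}
\maketitle

\section{Introduction}

A locally flat submanifold of a sphere can fail to be smoothable in two senses. It may not be isotopic to a smooth submanifold or, more seriously, it may not even be concordant to one. Neither failure occurs for links in $S^3$, whereas Lashof found a knot $S^3\subset S^5$ for which both do~\cite{Lashof}.

In $S^4$, surfaces that are not isotopic to smooth surfaces were recently constructed by Conway and Galvin~\cite{CG}. Their surfaces are connected. A connected surface in $S^4$ is determined up to concordance by its homeomorphism type and normal Euler number~\cite{Kervaire,BS,Sunukjian,Hellsten}, and is therefore concordant to a smooth unknotted surface. For \emph{surface-links}, that is for closed surfaces that may be disconnected, Daher and Powell proved that the map from smooth to topological concordance classes is injective~\cite[Corollary~1.2]{DP}. These results leave open whether the map is surjective. Our first theorem shows that it is not.

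\begin{theorem}\label{thm:Main}
There is a locally flat link in $S^4$, consisting of a projective plane and a non-orientable surface of genus $9$, that is not concordant to any smooth link. Moreover, infinitely many concordance classes of two-component links contain a link with unknotted components but no smooth link.
\end{theorem}

The obstruction is numerical, and comes from a question of Whitney~\cite{Whitney}. Whitney conjectured, and Massey proved~\cite{Massey}, that the normal Euler number of a non-orientable surface $F\subset S^4$ of genus $h$ satisfies
\begin{equation}\label{eq:Massey}
e(F)\in\{-2h,\,-2h+4,\,\ldots,\,2h-4,\,2h\}.
\end{equation}
All of these values occur, and the answer is the same in both categories; see~\cite[Theorem~2.4]{COP}. For a link, one asks which Euler numbers are compatible with given genera and linking numbers.

We answer this for links $F\sqcup P$ in which $P$ is a projective plane. Orientable surfaces in $S^4$ have Euler number zero, so we take $F$ to be non-orientable. After a reflection we may assume that $e(P)=-2$. The \emph{linking class} $\ell\in H^1(F;\Z_2)$ assigns to a curve on $F$ its mod~$2$ linking number with $P$.

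\begin{theorem}\label{thm:Whitney}
Fix a non-orientable surface $F$ of genus $h$, a class $\ell\in H^1(F;\Z_2)$, and an integer $e$ in the range~\eqref{eq:Massey}. Consider links $F\sqcup P\subset S^4$ with linking class $\ell$ and Euler numbers $e(F)=e$ and $e(P)=-2$.
\begin{enumerate}
\item If $\ell=0$, then a smooth such link exists.
\item Suppose that $\ell\neq 0,w_1(F)$. No locally flat such link exists if $e=-2h$, or if $e=2h$, $h\leq 4$ and $\ell^2=0$. In all other cases a smooth one exists.
\item Suppose that $\ell=w_1(F)$. A locally flat such link exists if and only if $e=2k^2$ for an integer $k\geq 0$. A smooth one exists if and only if, in addition,
\[ h\geq 2k^2-3k+2. \]
\end{enumerate}
\end{theorem}

In the third case,~\eqref{eq:Massey} says that $h\geq k^2$ and $h\equiv k \bmod 2$. For $k\geq1$, the least genera in the two categories thus differ by exactly $(k-1)(k-2)$.

\subsection{Further context and comparisons}
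In other $4$-manifolds, it has long been known that the minimal genus of a homology class can depend on the category~\cite{Rudolph,LW}. For the class of degree $2k$ in $\C P^2$, it is $(2k-1)(k-1)$ in the smooth category~\cite{KM} and $k^2-1$ in the topological category~\cite[Corollary~1.3]{LW}. The $4$-sphere has no such classes. The purpose of $P$ is to provide them: its double branched cover is a rational homology $\C P^2$, and the condition $\ell=w_1(F)$ forces $F$ to lift to an orientable surface in that cover. The relation between real algebraic geometry and surfaces in $S^4=\C P^2/\mathrm{conj}$ is classical; see for example~\cite{Viro,FKV}.

The surfaces of~\cite{CG} are detected by the integral intersection form of their double branched covers, which is not a concordance invariant. Surface-links were classified up to bordism, where the genus is forgotten, in~\cite{CKSS}. Extensions of Massey's inequality to other $4$-manifolds and to families of disjoint surfaces appear in~\cite{LRS,CF}.

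\subsection{Outline of the proof}
The obstructions in Theorem~\ref{thm:Whitney} come from branched covers, the Guillou--Marin congruence and Strle's adjunction inequality~\cite{Strle}. The smooth examples come from real curves without real points. Most of the work goes into the following existence result, in which $Q_{8k}$ denotes the generalised quaternion group of order $8k$.

\begin{theorem}\label{thm:precise}
Let $k\geq 3$ and let $h\geq k^2$ satisfy $h\equiv k\bmod 2$. There is a locally flat link $F\sqcup P\subset S^4$, with $F$ non-orientable of genus $h$, such that $\ell=w_1(F)$, $e(F)=2k^2$ and $e(P)=-2$. Its complement has fundamental group $Q_{8k}$, and the complement of each component has fundamental group $\Z_2$.
\end{theorem}

We first construct the link in $S^4\#r(S^2\times S^2)$ for some $r$. We then find $r$ hyperbolic summands in the equivariant intersection form of the exterior, and remove them with Freedman's theory. This scheme was developed for cyclic knot groups by Lee--Wilczy\'nski~\cite{LW}; see also the cancellation theorems of Hambleton--Kreck~\cite{HK}. It was applied to non-orientable surfaces in $S^4$ with group $\Z_2$ in~\cite{CG}.

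Our form is singular and is defined over the non-commutative ring $\Z[Q_{8k}]$. When $h=k^2$, its positive index at certain representations is exactly that of the $r$ hyperbolic summands, so there is no further summand to spare. We therefore find the summands over the real numbers and over the $p$-adic integers, and assemble them by an approximation argument of the kind that goes back to Eichler~\cite{Eichler}.

\begin{proof}[Proof of Theorem~\ref{thm:Main}, assuming Theorems~\ref{thm:Whitney} and~\ref{thm:precise}]
The Euler numbers and the linking class are concordance invariants (Lemma~\ref{lem:Concordance}). By Theorem~\ref{thm:Whitney}, a link from Theorem~\ref{thm:precise} is therefore not concordant to a smooth link when $h<2k^2-3k+2$. The first assertion is the case $k=3$, $h=9$.

For the second assertion, take $k\geq4$ and $h=k^2+2$, so that again $h<2k^2-3k+2$. Both components have knot group $\Z_2$. Hence $P$ is unknotted by~\cite{Lawson}, and $F$ is unknotted by~\cite[Theorem~A]{COP}, which applies because $|e(F)|\neq 2h$.
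\end{proof}

\begin{remark}
The examples survive many internal stabilisations. If $h=k^2$ and we add fewer than $(k-1)(k-2)/2$ trivial handles to $F$, then the link is still not concordant to a smooth one. On the other hand, our argument relies on non-zero Euler numbers. We do not know whether every orientable surface-link in $S^4$ is concordant to a smooth link.
\end{remark}

\subsection*{Organisation}
Section~\ref{sec:Obstructions} proves all of Theorem~\ref{thm:Whitney} apart from the cases that need Theorem~\ref{thm:precise}. Section~\ref{sec:Stable} constructs the links stably, and Section~\ref{sec:Form} analyses the forms of their exteriors. Section~\ref{sec:Splitting} contains the algebraic splitting theorem, and Section~\ref{sec:Proof} completes the proofs. Appendix~\ref{sec:Fields} collects the facts we need about forms over fields.

\subsection*{Conventions}
Embeddings are locally flat unless they are called smooth, and $4$-manifolds are compact, connected and oriented. The genus of a non-orientable surface $F$ is $2-\chi(F)$. We write $\Z_n$ for the cyclic group of order $n$ and $\widehat{\Z}_p$ for the $p$-adic integers. A subscript $p$ on a ring or module indicates the tensor product with $\widehat{\Z}_p$.

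Hermitian forms are defined on finitely generated right modules, with $\lambda(xa,yb)=\ol a\lambda(x,y)b$. A form is \emph{even} if every $\lambda(x,x)$ can be written as $a+\ol a$. A vector $x$ is \emph{isotropic} if $\lambda(x,x)=0$, and \emph{unimodular} if $\lambda(y,x)=1$ for some $y$. A \emph{hyperbolic pair} consists of isotropic vectors $x,y$ with $\lambda(y,x)=1$.

\section{Obstructions and smooth examples}\label{sec:Obstructions}

This section establishes the necessary conditions in Theorem~\ref{thm:Whitney} and constructs the smooth links. Throughout, $F\sqcup P\subset S^4$ is a link as in that theorem.

\subsection{Obstructions}
Recall that a \emph{concordance} is a proper locally flat embedding of $(F\sqcup P)\times[0,1]$ in $S^4\times[0,1]$ that restricts to the given links at the two ends.

\begin{lemma}\label{lem:Concordance}
A concordance preserves $e(F)$, $e(P)$ and $\ell$.
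\end{lemma}
\begin{proof}
For the Euler numbers, see~\cite[Corollary~B]{Hellsten}, which holds in both categories. By Alexander duality, the complement of $P\times[0,1]$ has a unique non-zero class in $H^1(-;\Z_2)$, and this class restricts to the linking number with $P$ at either end. Its restriction to $F\times[0,1]$ identifies the two linking classes.
\end{proof}

The next lemma is the calculation behind Massey's theorem.

\begin{lemma}\label{lem:Cover}
Let $M$ be a closed $4$-manifold with $H_1(M;\Z_2)=0$. Let $\Sigma\subset M$ be a connected non-orientable surface of genus $n$ that is null-homologous mod $2$. The double cover $M'$ branched along $\Sigma$ satisfies
\[ H_1(M';\Z_2)=0,\qquad b_2(M')=2b_2(M)+n,\qquad \sigma(M')=2\sigma(M)-e(\Sigma)/2. \]
\end{lemma}
\begin{proof}
The group $H^1(M\sm\Sigma;\Z_2)$ is generated by a single class $a$, which is non-zero on the meridian. The meridian is conjugate to its inverse, so $a$ does not lift to $\Z_4$ and $a^2\neq0$. The Gysin sequence now shows that the double cover of $M\sm \Sigma$ has $H^1(-;\Z_2)=0$, and the first equality follows. The second follows from $\chi(M')=2\chi(M)-\chi(\Sigma)$. The third is the $G$-signature theorem~\cite{AS,Massey}; see~\cite[Chapter~14B]{Wall} for the topological category.
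\end{proof}

\begin{notation}\label{not:X}
Let $X$ be the double cover of $S^4$ branched along $P$, and let $C\subset X$ be the preimage of $F$. Thus $C\to F$ is the double cover classified by $\ell$, and $e(C)=2e(F)$. Lemma~\ref{lem:Cover} gives $H_1(X;\Z_2)=0$ and $b_2(X)=\sigma(X)=1$. The preimage of $P$ has Euler number $-1$, so it generates $H_2(X;\Z_2)\cong\Z_2$. Since $C$ is disjoint from this surface, $C$ is null-homologous mod $2$.
\end{notation}

Our only input from gauge theory is the first theorem of~\cite{Strle}.

\begin{theorem}[Strle]\label{thm:Strle}
Let $X$ be a closed smooth $4$-manifold with $b_1(X)=0$ and $b_2^+(X)=1$. Let $C\subset X$ be a smooth connected oriented surface with $C\cdot C>0$. Then $\chi(C)+C\cdot C\leq|\langle c,[C]\rangle|$ for every characteristic class $c\in H^2(X;\Z)$ with $c^2>\sigma(X)$.
\end{theorem}

\begin{proposition}\label{prop:Characteristic}
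If $\ell=w_1(F)$, then $e(F)=2k^2$ for an integer $k\geq 0$. If the link is also smooth, then $h\geq 2k^2-3k+2$.
\end{proposition}
\begin{proof}
Here $C$ is the orientation cover of $F$, so it is connected and orientable. By Notation~\ref{not:X}, its class modulo torsion is $2k$ times a generator, for some $k\geq0$. Therefore $2e(F)=C\cdot C=4k^2$.

Now let the link be smooth. If $k=0$, then $h$ is even by~\eqref{eq:Massey}, so $h\geq2$. If $k>0$, apply Theorem~\ref{thm:Strle} with $c$ equal to three times a generator. This gives $2(2-h)+4k^2\leq 6k$, as required.
\end{proof}

\begin{proposition}\label{prop:Ordinary}
Suppose that $\ell\neq0,w_1(F)$. Then $e(F)\neq-2h$. If moreover $\ell^2=0$ and $h\leq4$, then $e(F)\neq 2h$.
\end{proposition}
\begin{proof}
In this case $C$ is connected and non-orientable, of genus $2h-2$. By Lemma~\ref{lem:Cover}, the double cover of $X$ branched along $C$ has $b_2=2h$ and signature $2-e(F)$. This excludes $e(F)=-2h$.

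For the second statement we use the Guillou--Marin form $q_\Sigma\colon H_1(\Sigma;\Z_2)\to\Z_4$ of a possibly disconnected surface $\Sigma\subset S^4$. It refines the intersection form, and its Brown invariant satisfies $\beta(q_\Sigma)\equiv-e(\Sigma)/2 \bmod 8$; see~\cite{GM}, and~\cite[Section~9]{KT} for locally flat surfaces. Its value on a curve is a framing number plus twice the number of interior intersections of a membrane with $\Sigma$.

Let $x\in H_1(F;\Z_2)$ be dual to $\ell$, and let $x'\in H_1(P;\Z_2)$ be dual to the class given by linking with $F$. The description above shows that
\[ q_{F\sqcup P}(y)=(q_F\oplus q_P)(y)+2(x+x')\cdot y. \]
Translating the Gauss sum by $x+x'$ gives $\beta(q_{F\sqcup P})=\beta(q_F)+\beta(q_P)-2q_F(x)-2q_P(x')$. Since Euler numbers add, we obtain $q_F(x)+q_P(x')=0\in\Z_4$. If $\ell^2=0$, then $q_F(x)$ is even. Thus $q_P(x')$ is even, so $x'=0$ and $q_F(x)=0$.

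Suppose that also $e(F)=2h$ and $h\leq4$. On an orthonormal basis of $H_1(F;\Z_2)$, the form $q_F$ takes values $\pm1$ whose sum is $-h$ mod $8$. Since $h\leq 4$, these values all agree. The class $x$ is the sum of an even number of basis vectors, but not of none or all of them, and hence of exactly two. So $q_F(x)=2$, a contradiction.
\end{proof}

\subsection{Smooth examples}

\begin{construction}\label{con:Fermat}
The quotient of $\C P^2$ by complex conjugation is diffeomorphic to $S^4$~\cite{Kuiper,MasseyQuotient}, and the image $P$ of $\R P^2$ is a smooth projective plane with $e(P)=-2$. For $k\geq1$, the curve
\[ C_k=\{z_0^{2k}+z_1^{2k}+z_2^{2k}=0\} \]
has genus $(2k-1)(k-1)$ and no real points. Conjugation acts on it freely and reverses its orientation. Its image $F_k\subset S^4\sm P$ is therefore a non-orientable surface of genus $2k^2-3k+2$, with $\ell=w_1(F_k)$ and $e(F_k)=2k^2$.

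To define $F_0$, write the normal bundle of a meridian of $P$ as $\xi\oplus\xi\oplus\R$, where $\xi$ is the M\"obius bundle. Let $F_0$ be the circle bundle of $\xi\oplus\R$. This Klein bottle has $\ell=w_1(F_0)$, and the radial vector field shows that $e(F_0)=0$.
\end{construction}

\begin{proposition}\label{prop:Smooth}
The smooth links described in Theorem~\ref{thm:Whitney} exist.
\end{proposition}
\begin{proof}
For $\ell=0$, use a split link. For $\ell=w_1(F)$, add trivial handles to $F_k$.

A class $\ell\neq 0,w_1(F)$ is determined up to diffeomorphism by $\ell^2$. We obtain such a class by summing some $F_k$ with one or more unknotted projective planes, each of Euler number $\pm2$, in a ball disjoint from $P$. Starting from $F_1$, this gives $\ell^2=1$ and every $e$ in~\eqref{eq:Massey} other than $-2h$. Starting from $F_0$, it gives $\ell^2=0$ and every $e\neq\pm2h$. Starting from $F_2$, it gives $\ell^2=0$ and $e=2h$ for every $h\geq5$.
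\end{proof}

\section{Stable realisation of links with quaternion group}\label{sec:Stable}

This section shows that the genus of $F_k$ can be lowered, while controlling the fundamental group, at the cost of adding copies of $S^2\times S^2$ to the ambient manifold.

\begin{notation}
Fix $k\geq1$ and set
\[ \pi:=Q_{8k}=\langle\mu,\eta\mid \mu^{4k}=1,\ \eta^2=\mu^{2k},\ \eta\mu\eta^{-1}=\mu^{-1}\rangle. \]
Let $N$ be the exterior of the projective plane $P$ from Construction~\ref{con:Fermat}. Its universal cover $\wt N$ is the exterior of $\R P^2\subset\C P^2$, which is a disc bundle over the sphere $C_1$. We write
\[ N_r:=N\#r(S^2\times S^2)\subset M_r:=S^4\#r(S^2\times S^2). \]
\end{notation}

\begin{definition}
An \emph{$r$-stable surface} is a smooth non-orientable surface $F$ in the interior of $N_r$ whose preimage $C\subset\wt N_r$ has the following properties:
\begin{itemize}
\item $C$ is the orientation cover of $F$, and $[C]=k[C_1]\in H_2(\wt N_r)$;
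\item $\pi_1(\wt N_r\sm C)$ is generated by a meridian of $C$.
\end{itemize}
We denote the exterior of $F\sqcup P\subset M_r$ by $E$, and its boundary components by $\partial_FE$ and $\partial_PE$.
\end{definition}

\begin{lemma}\label{lem:Group}
An $r$-stable surface has $e(F)=2k^2$ and $\pi_1(E)\cong\pi$, where $\mu$ and $\eta$ correspond to meridians of $F$ and $P$ respectively.
\end{lemma}
\begin{proof}
We have $2e(F)=C\cdot C=4k^2$. The intersection numbers of $C$ with the classes in $H_2(\wt N_r)$ form the ideal $4k\Z$. Thus the index two subgroup $\pi_1(\wt N_r\sm C)$ of $\pi_1(E)$ is cyclic of order $4k$, generated by $\mu$. The deck transformation preserves the orientation of $\wt N_r$ and reverses that of $C$, so $\eta\mu\eta^{-1}=\mu^{-1}$. Finally, $\eta^2$ is a meridian of $\R P^2$. Killing it leaves the first homology of the complement of $C$ in $\C P^2\#2r(S^2\times S^2)$, which is $\Z_{2k}$. Hence $\eta^2=\mu^{2k}$.
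\end{proof}

\begin{proposition}\label{prop:Stable}
If $h\geq 3$ and $h\equiv k\bmod2$, then there is an $r$-stable surface of genus $h$ for some $r\geq0$.
\end{proposition}
\begin{proof}
Begin with $F_k\subset N$. The group $G=\pi_1(\wt N\sm C_k)$ is normally generated by $\mu$. Given $g\in G$, attach a tube to $F_k$ along an arc representing $g$, in the way that is compatible with the orientation of $C_k$. This preserves the homology class of the preimage, and its effect on the fundamental group of the exterior is to impose the relation $g\mu g^{-1}=\mu$; see~\cite{Boyle}. After doing this for a finite set of generators, $\mu$ is central in $G$ and hence generates it. Adding trivial handles if necessary, we obtain a $0$-stable surface of genus $h+2r$ for some $r\geq0$. It remains to apply the following claim $r$ times.

\begin{claim}\label{claim:Compress}
If there is an $s$-stable surface $F$ of genus $n\geq5$, then there is an $(s+1)$-stable surface of genus $n-2$.
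\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:Compress}]
Choose an orientable subsurface $\Sigma\subset F$ of genus two with one boundary component. The loops in $\Sigma$ lift to $C$, so their push-offs lie in $\langle\mu\rangle$. After adjusting a normal vector field by a class in $H^1(\Sigma;\Z)$, we obtain a push-off $\Sigma'$ in the interior of $E$ such that $\pi_1(\Sigma')\to\pi_1(E)$ is trivial.

The radial and angular directions frame the normal bundle of $\Sigma'$, so the spin structure of $M_s$ induces one on $\Sigma'$. As $\Sigma'$ has genus two, there is a non-separating simple closed curve $\gamma\subset\Sigma$ whose push-off $\gamma'\subset\Sigma'$ inherits the bounding spin structure. Frame $\gamma'$ by its normal in $\Sigma'$ together with these two directions, and perform surgery on it. The result is spin, and $\gamma'$ is null-homotopic in $E$. The surgery is therefore a connected sum with $S^2\times S^2$, performed inside $E$.

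The radial annulus from $\gamma$ to $\gamma'$, together with a disc $D^2\times\{\mathrm{pt}\}\subset D^2\times S^2$, forms a disc $D$ bounded by $\gamma$ whose interior misses $F$. By our choice of framing, the normal of $\gamma$ in $F$ extends over $D$. Compress $F$ along $D$ to obtain a non-orientable surface $F'$ of genus $n-2$. Its preimage is the orientation cover and is homologous to $C$.

The sphere $\{0\}\times S^2$ meets $D$ once and misses $F$. Thus deleting $D$ does not change the fundamental group of the complement of $F$. A regular neighbourhood of $F\cup D$ is also a regular neighbourhood of the union of $F'$ with an arc, and deleting an arc does not affect the fundamental group either. Hence $F'$ is $(s+1)$-stable.
\end{proof}
The proposition follows.
\end{proof}

\section{The equivariant intersection form of the exterior}\label{sec:Form}

Fix an $r$-stable surface $F$ of genus $h$. This section describes the equivariant intersection form $\lambda$ on $L:=\pi_2(E)=H_2(\wt E)$, which takes values in $\Lambda:=\Z[\pi]$. The form is even because $E$ is spin. We also note that
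\begin{equation}\label{eq:Euler}
\chi(E)=(2+2r)-(2-h)-1=h-1+2r.
\end{equation}

\begin{notation}\label{not:Ramified}
Let $I:=(\mu-1)\Lambda$ be the kernel of $\Lambda\to\Z[\pi/\langle\mu\rangle]=\Z[\Z_2]$. We call a simple left module $S$ over $\C[\pi]$ or $\F_p[\pi]$ \emph{ramified} if $\mu$ acts non-trivially on it. Every element of $\pi$ is conjugate to its inverse, so the simple modules over any field are self-dual.

For any hermitian form $(L,\lambda)$ over $\Lambda$, let $\rk_S(\lambda)$ be the rank of the map
\[ \lambda_S\colon L\otimes_\Lambda S\to\Hom_\Lambda(\ol L,S),\qquad y\otimes s\mapsto\big(x\mapsto\lambda(x,y)s\big), \]
where $\ol L$ is $L$ made into a left module by the involution. This is also the rank of the Gram matrix of any $n$ generators of $L$, acting on $S^n$. If $S$ is complex, then $\lambda$ and an invariant inner product on $S$ induce a hermitian form on $L\otimes_\Lambda S$. We denote its positive and negative indices by $b^\pm_S(\lambda)$. Their sum is $\rk_S(\lambda)$.
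\end{notation}

\subsection{The form modulo $I$}

\begin{proposition}\label{prop:ModI}
There are $x_1,y_1,\ldots,x_r,y_r\in L$ whose Gram matrix is congruent modulo $I$ to that of $r$ orthogonal hyperbolic pairs.
\end{proposition}
\begin{proof}
The summands $S^2\times S^2$ give $r$ orthogonal hyperbolic pairs in $H_2(\wt N_r)$ over $\Z[\Z_2]$. These classes have intersection number zero with the connected surface $C$, so they come from the exterior $\widehat E$ of $C$. As $\pi_1(\widehat E)$ is cyclic, the Hurewicz map $L=\pi_2(\widehat E)\to H_2(\widehat E)$ is onto. It takes the reduction of $\lambda$ modulo $I$ to the equivariant intersection form of the double cover $\widehat E\to E$.
\end{proof}

\subsection{Ranks at the ramified representations}

\begin{proposition}\label{prop:Ranks}
Let $S$ be a ramified module of dimension $d$. Then $\rk_S(\lambda)\geq(h-3+2r)d$. If $S$ is complex, then $\rk_S(\lambda)\geq(h-1+2r)d$.
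\end{proposition}
\begin{proof}
Let $\Gamma\subset\langle\mu\rangle$ be the largest subgroup whose order is invertible in the ground field. In characteristic $p$, a normal $p$-subgroup acts trivially on a simple module. So in all cases $\Gamma$ acts non-trivially on $S$ and, being normal, fixes no non-zero vector. It follows that $H_*(\pi;S)=H^*(\pi;S)=0$. It also follows that $\mu-1$ is invertible on $S$, whence $H_*(\partial_FE;S)=0$.

The map $\lambda_S$ is the composite
\[ L\otimes_\Lambda S\to H_2(E;S)\to H_2(E,\partial E;S)\cong H^2(E;S)\to\Hom_\Lambda(\ol L,S). \]
The first map has cokernel $H_2(\pi;S)=0$ and the last has kernel $H^2(\pi;S)=0$. Therefore
\[ \rk_S(\lambda)\geq\dim H_2(E;S)-\dim H_2(\partial_PE;S). \]
Since $H_0(E;S)=H_4(E;S)=0$, the first term is at least $\chi(E)d$. The manifold $\partial_PE$ is $S^3/Q_8$, so the second term is $\dim H^1(Q_8;S)$. This vanishes over $\C$, and is at most $2d$ in general because $Q_8$ has two generators. Now use~\eqref{eq:Euler}.
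\end{proof}

\subsection{Signatures at the ramified representations}

\begin{proposition}\label{prop:Signatures}
If $h\geq\max\{k^2,2\}$, then $b_S^\pm(\lambda)\geq rd$ for every ramified complex module $S$ of dimension $d$.
\end{proposition}
\begin{proof}
We close up $\wt E$ and apply the $G$-signature theorem. The map $\pi_1(\partial_FE)\to\pi$ is onto, and the preimage of $\partial_FE$ is a circle bundle over $C$ with Euler number $4k^2/4k=k$. The map $Q_8=\pi_1(\partial_PE)\to\pi$ is injective because it is non-trivial on the centre $\langle\eta^2\rangle$. So the preimage of $\partial_PE$ consists of $k$ copies of $S^3$, each a circle bundle over $S^2$ with Euler number $2e(P)/4=-1$.

Filling in the disc bundles gives a closed, simply-connected, smooth $\pi$-manifold $Z$ with $Z/\pi=M_r$. The action is free away from the zero sections. One of these is a copy of $C$, with self-intersection $k$ and isotropy group $\langle\mu\rangle$. The others are $k$ spheres of self-intersection $-1$, with isotropy groups conjugate to $\langle\eta\rangle\cong\Z_4$.

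Let $m^\pm$ be the multiplicity of $S$ in $H^\pm(Z;\C)$. The element $\mu$ rotates the fibres of the disc bundle over $C$, so $S$ does not occur in the homology of this bundle or of its boundary. The other disc bundles are negative definite and are attached along $3$-spheres. The Mayer--Vietoris sequence therefore gives $b_S^+(\lambda)=m^+$.

The character of $S$ satisfies $\tr(\mu^j)=d\cos(2\pi aj/4k)$ for some $1\leq a\leq 2k$. Let $\epsilon\in\{0,1\}$ be the parity of $a$, so that $\tr(\eta^2)=(1-2\epsilon)d$. Write $\tr(\eta)=\tr(\eta^{-1})=td$. Counting equivariant cells gives
\[ m^++m^-=\chi(E)d+\chi(P)\dim S^{\eta}+\chi(F)\dim S^\mu=d\Big(h-1+2r+\frac{1+t-\epsilon}{2}\Big). \]
For $g\neq1$, the $G$-signature theorem~\cite{AS} expresses $\sign(g,Z)$ as the sum of the terms $\Sigma\cdot\Sigma/\sin^2(\theta/2)$, where $\Sigma$ runs over the fixed surfaces of $g$ and $\theta$ is the normal rotation angle. Since $\sum_g\sign(g,Z)=8k\,\sigma(M_r)=0$, we get
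\begin{align*}
8k(m^+-m^-)&=\sum_{g\neq1}\sign(g,Z)(\tr(g)-d)\\
&=-kd\sum_{j=1}^{4k-1}\frac{1-\cos(2\pi aj/4k)}{\sin^2(\pi j/4k)}+kd\big(4(1-t)+2\epsilon\big).
\end{align*}
The trigonometric sum equals $2a(4k-a)$. Adding the expressions for $m^++m^-$ and $m^+-m^-$ now yields
\[ b_S^+(\lambda)=d\Big(r+\frac{h-c}{2}\Big),\qquad\text{where } c=\frac{a(4k-a)+\epsilon}{4}=k^2-\frac{(2k-a)^2-\epsilon}{4}. \]
We have $0<c\leq k^2$, so $b_S^+(\lambda)\geq rd$. By Proposition~\ref{prop:Ranks},
\[ b_S^-(\lambda)\geq(h-1+2r)d-(r+h/2)d\geq rd. \qedhere \]
\end{proof}

\section{Splitting hermitian forms over $\Z[Q_{8k}]$}\label{sec:Splitting}

This section is purely algebraic. It shows that the properties established in Section~\ref{sec:Form} force the existence of hyperbolic summands.

\begin{theorem}\label{thm:Splitting}
Let $(L,\lambda)$ be an even hermitian form over $\Lambda$, and let $r\geq0$. Assume the following.
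\begin{enumerate}
\item[(H1)] There are $x_1,y_1,\ldots,x_r,y_r\in L$ whose Gram matrix is congruent modulo $I$ to that of $r$ orthogonal hyperbolic pairs.
\item[(H2)] Every ramified complex module $S$ satisfies $b^\pm_S(\lambda)\geq r\dim S$ and $\rk_S(\lambda)\geq(2r+7)\dim S$.
\item[(H3)] For every prime $p$, every ramified $\F_p[\pi]$-module $S$ satisfies $\rk_S(\lambda)\geq(2r+1)\dim S$.
\end{enumerate}
Then $L$ contains $r$ orthogonal hyperbolic pairs.
\end{theorem}

Dividing $L$ by the radical of $\lambda$ affects neither the hypotheses nor the conclusion. For the rest of this section we therefore assume that $\lambda$ is non-degenerate, so that $L$ is torsion-free. We also assume that $r\geq1$. Our aim is to find an isotropic unimodular vector in $x_1+LI$, first over $\Lambda_p$ and then over $\Lambda$.

\subsection{Isotropic vectors over the $p$-adic integers}

\begin{proposition}\label{prop:Local}
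For every prime $p$, the coset $x_1+L_pI$ contains a vector that is isotropic and unimodular in $L_p$.
\end{proposition}
\begin{proof}
Let $J$ be the Jacobson radical of $\Lambda_p$. Let $\varepsilon\in\Lambda_p$ be the average of the elements of $\langle\mu\rangle$ whose order is prime to $p$. This is a central idempotent with $\ol\varepsilon=\varepsilon$ and $1-\varepsilon\in I_p$. The image of $\langle\mu\rangle$ in $\Lambda_p\varepsilon$ is a $p$-group normalised by $\pi$, so $I_p\varepsilon\subset J$. Set $R:=\Lambda_p(1-\varepsilon)$.

\begin{claim}\label{claim:ModJ}
There is a vector $x'\in L_p(1-\varepsilon)$ that is unimodular over $R$ and satisfies $\lambda(x',x')=a'+\ol{a'}$ for some $a'\in JR$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:ModJ}]
Let $B$ be the Gram matrix of generators $g_1,\ldots,g_n$ of $L$. Since $\lambda$ is even, we can write $B=\Theta+\Theta^*$. It suffices to find a column $\xi\in R^n$ such that $\xi^*\Theta\xi\in JR$ and the entries of $B\xi$ generate $R$ as a left ideal; we then take $x'=\sum g_i\xi_i$. Both conditions can be checked in $R/JR$, one simple factor at a time.

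Such a factor is a matrix algebra $M_m(\F)$ over a finite field, and its simple module is ramified. The simple modules over $\ol{\F}_p$ are self-dual, so the involution preserves the factor and fixes its centre. By the Skolem--Noether theorem, it is given by $a\mapsto G^{-1}a^TG$ for some invertible $G$.

Regard $\xi$ as an $nm\times m$ matrix over $\F$. The first condition says that a certain bilinear form $\theta$ on $\F^{nm}$ vanishes on the span of the columns of $\xi$. The second says that $B\xi$ has rank $m$. Let $U\subset\F^{nm}$ be a complement to $\ker B$, so that $\dim U\geq3m$ by (H3). We need an $m$-dimensional subspace of $U$ on which $\theta$ vanishes.

The Chevalley--Warning theorem gives a non-zero $v\in U$ with $\theta(v,v)=0$. Replace $U$ by a complement to $v$ in $\{u\in U\mid\theta(u,v)=\theta(v,u)=0\}$. This lowers the dimension by at most three, so the step can be carried out $m$ times. The resulting vectors span the required subspace.
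\end{proof}

Write $\lambda(x_1,x_1)=a_1+\ol{a_1}$. This element lies in $I$, and $\Lambda/I=\Z[\Z_2]$ is torsion-free with trivial involution. Thus $a_1\in I$. Moreover $\lambda(y_1,x_1)\varepsilon\in\varepsilon+J$. Consequently
\[ x:=x_1\varepsilon+x'\in x_1+L_pI \]
is unimodular, and $\lambda(x,x)=a+\ol a$ with $a=a_1\varepsilon+a'\in I_p\cap J$.

Choose $y\in L_p$ with $\lambda(y,x)=1$, and write $\lambda(y,y)=b+\ol b$. The map $t\mapsto-a-\ol tbt$ is a contraction of $I_p\cap J$ in the $J$-adic topology, so it has a fixed point $t$. Then
\[ \lambda(x+yt,x+yt)=(a+t+\ol tbt)+\ol{(a+t+\ol tbt)}=0, \]
and $\lambda(y,x+yt)\in1+J$ is a unit. Hence $x+yt$ is the required vector.
\end{proof}

\subsection{Isotropic vectors over the integers}

\begin{proposition}\label{prop:Global}
The coset $x_1+LI$ contains an isotropic unimodular vector.
\end{proposition}
\begin{proof}
Write $\Q[\pi]=\Q[\Z_2]\times A$ with $A=I\otimes\Q$. Correspondingly $L\otimes\Q=V_0\perp V$, where $V=LI\otimes\Q$ is a non-singular hermitian $A$-module. Decompose $x_1=x^0+x^1$ and $y_1=y^0+y^1$ in the same way. By (H1), the vectors $x^0,y^0$ form a hyperbolic pair over $\Q[\Z_2]$. By (H2) and Lemma~\ref{lem:Fields}, there is a hyperbolic pair $e,f$ over $A$ with
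\[ V=(eA\oplus fA)\perp W. \]

We first parametrise a family of isotropic vectors in $V$. For $u\in W$, the Eichler transvection
\[ \tau_u(z)=z+u\lambda(e,z)-e\lambda(u,z)-\tfrac12e\lambda(u,u)\lambda(e,z) \]
is an isometry of $V$, with inverse $\tau_{-u}$. Define a polynomial map $\Phi\colon W\times W\times A\to V$ by
\[ \Phi(u,w,s)=\tau_u\Big(e+w+f\big(s-\ol s-\tfrac12\lambda(w,w)\big)\Big). \]
Each value $v=\Phi(u,w,s)$ is isotropic and satisfies $\lambda(\tau_u(f),v)=1\in A$. We write $\Phi_p$ for the same map over $\Q_p$.

\begin{claim}\label{claim:Open}
For every prime $p$, the image of $\Phi_p$ meets the open subset
\[ U_p:=\{v\in x^1+L_pI\mid x^0+v\text{ is unimodular in }L_p\}\subset V_p. \]
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:Open}]
By Proposition~\ref{prop:Local}, the set $U_p$ contains an isotropic vector $v_0$. By Lemma~\ref{lem:Fields}, there is a hyperbolic pair $e',f'\in W_p$ orthogonal to $v_0$. For a sufficiently small non-zero $t\in\Q_p$, the vector $v=v_0+f't$ lies in $U_p$. It is isotropic and has $\lambda(e',v)=t$.

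Put $c=1-\lambda(f,v)$ and $u=e'\ol c\,t^{-1}$. Then $u$ is isotropic and $\lambda(u,v)=c$, so $z=\tau_{-u}(v)$ satisfies $\lambda(f,z)=1$. Hence $z=e+w+fb$ for some $w\in W_p$ and $b\in A_p$. As $z$ is isotropic, we have $b+\ol b=-\lambda(w,w)$. It follows that $v=\Phi_p(u,w,b/2)$.
\end{proof}

Choose a multiple $n$ of $8k$ such that $e$ and $f$ lie in $L':=LI[1/n]$. Set $W':=W\cap L'$ and $A':=I[1/n]$. Then $\Lambda[1/n]=\Z[1/n][\Z_2]\times A'$, and $L'$ is the corresponding summand of $L[1/n]$. In particular $x^1\in L'$ and $y^0\in L[1/n]$.

The ring $\Z[1/n]$ is dense in $\prod_{p\mid n}\Q_p$. By Claim~\ref{claim:Open}, we can therefore choose $(u,w,s)\in W'\times W'\times A'$ such that $v=\Phi(u,w,s)$ lies in $U_p$ for all $p\mid n$. The difference $v-x^1$ belongs to $LI[1/n]$, and to $L_pI$ for all $p\mid n$, so it belongs to $LI$. Thus
\[ x:=x^0+v\in x_1+LI. \]
This vector is isotropic. It is unimodular over $\Lambda_p$ for $p\mid n$ by the definition of $U_p$. It is unimodular over $\Lambda[1/n]$ because $\lambda(y^0+\tau_u(f),x)=1$. The left ideal $\lambda(L,x)$ is therefore all of $\Lambda$.
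\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Splitting}]
We use induction on $r$, the case $r=0$ being trivial. Take $x$ from Proposition~\ref{prop:Global}, and choose $y$ with $\lambda(y,x)=1$. If $\lambda(y,y)=a+\ol a$, then replacing $y$ by $y-xa$ makes $x,y$ a hyperbolic pair. Hence $L=(x\Lambda\oplus y\Lambda)\perp L_1$.

Passing from $L$ to $L_1$ lowers $b_S^\pm$ by $\dim S$ and $\rk_S$ by $2\dim S$. So (H2) and (H3) hold for $L_1$ with $r-1$ in place of $r$. For $i\geq2$, the vectors $x_i$ and $y_i$ are orthogonal to $x$ modulo $I$. Their projections to $L_1$ thus differ from them by multiples of $x$ and elements of $LI$. These projections have the same Gram matrix modulo $I$, so (H1) holds too. Now apply the inductive hypothesis to $L_1$.
\end{proof}

\section{Constructing the locally flat links}\label{sec:Proof}

We now remove the stabilisations. We use the following consequence of the sphere embedding theorem; see~\cite[Section~10.3]{FQ} and~\cite[Theorem~2.3]{PRT}. As noted in the proof of~\cite[Proposition~2.1]{CG}, no hypothesis on self-intersection numbers is needed in an orientable manifold.

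\begin{theorem}[Freedman--Quinn]\label{thm:FQ}
Let $E$ be a $4$-manifold with finite fundamental group. If the equivariant intersection form on $\pi_2(E)$ contains $r$ orthogonal hyperbolic pairs, then $E$ is homeomorphic to $E'\#r(S^2\times S^2)$ for some $4$-manifold $E'$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:precise}]
Proposition~\ref{prop:Stable} gives an $r$-stable surface $F$ of genus $h$. Since $h\geq k^2\geq9$, Propositions~\ref{prop:ModI},~\ref{prop:Ranks} and~\ref{prop:Signatures} show that the even form on $\pi_2(E)$ satisfies (H1), (H2) and (H3). Theorems~\ref{thm:Splitting} and~\ref{thm:FQ} then give $E\cong E'\#r(S^2\times S^2)$.

Glue the normal disc bundles of $F$ and $P$ back onto $E'$, and call the result $M'$. Then $M'\#r(S^2\times S^2)\cong M_r$. So $M'$ is simply-connected with $b_2(M')=0$, and it is homeomorphic to $S^4$ by~\cite{Freedman}.

The zero sections form a locally flat link $F\sqcup P\subset M'$. Its normal bundles are unchanged, so $e(F)=2k^2$ and $e(P)=-2$. Its group is $\pi$, and the maps from the fundamental groups of the boundary components to $\pi$ are also unchanged. Linking with $P$ is the homomorphism $\pi\to\pi/\langle\mu\rangle$, so we still have $\ell=w_1(F)$. Finally, killing either $\mu$ or $\eta$ in $\pi$ leaves a group of order two.
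\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Whitney}]
The necessary conditions are Propositions~\ref{prop:Characteristic} and~\ref{prop:Ordinary}, and the smooth links are provided by Proposition~\ref{prop:Smooth}. It remains to find a locally flat link with $\ell=w_1(F)$ and $e=2k^2$ whenever $h\geq\max\{k^2,1\}$ and $h\equiv k\bmod2$. For $k\leq2$, these conditions imply $h\geq2k^2-3k+2$, so a smooth link exists. For $k\geq3$, apply Theorem~\ref{thm:precise}.
\end{proof}

\appendix
\section{Hyperbolic pairs over local and global fields}\label{sec:Fields}

This appendix derives the statement used in Proposition~\ref{prop:Global} from the classical theory of quadratic forms. We refer to~\cite{Scharlau} for that theory and to~\cite[Chapter~I]{Knus} for hermitian Morita equivalence. As before, $A=I\otimes\Q$.

\begin{lemma}\label{lem:Fields}
Let $V$ be a non-singular hermitian $A$-module. Suppose that $b_S^\pm\geq\dim S$ and $\rk_S\geq9\dim S$ for every ramified complex module $S$. Then $V$ contains a hyperbolic pair. If $W$ is its orthogonal complement, $p$ is a prime and $v\in V_p$, then $W_p$ contains a hyperbolic pair orthogonal to $v$.
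\end{lemma}
\begin{proof}
The algebra $A$ is the product of $\Q\times\Q$ with the algebras $\Q(\zeta_n)\oplus\Q(\zeta_n)\eta$, where $n\geq3$ divides $4k$. The centre of such an algebra is the totally real field $K=\Q(\zeta_n+\zeta_n^{-1})$. If $n$ divides $2k$, the algebra is $M_2(K)$ with an orthogonal involution. Otherwise it is a totally definite quaternion algebra with its canonical involution.

Each simple factor of $A$ or $A_p$ is thus $M_m(D)$, where $D$ is a field or a quaternion division algebra. Morita equivalence turns hermitian forms over this factor into forms over $D$ of one of three kinds:
\begin{itemize}
\item symmetric forms over a field;
\item hermitian forms over a quaternion division algebra with its canonical involution;
\item alternating forms over a field, which occur only for $A_p$.
\end{itemize}
Under this equivalence, a cyclic submodule becomes a subspace of dimension at most $m$, and the span of a hyperbolic pair becomes a sum of $m$ hyperbolic planes. Our hypotheses say that each component of $V$ has dimension at least $9m$, and has both indices at least $m$ at every real place.

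For a form of the second kind, $z\mapsto\lambda(z,z)$ is a quadratic form over the centre of $D$, in four times as many variables. Hence a form of any of the three kinds is isotropic once its dimension is at least five. Over a $p$-adic field this is unconditional. Over a number field it holds if the form is indefinite at every real place, by the Hasse--Minkowski theorem. By induction, a non-singular form of dimension at least $2m+3$ contains $m$ orthogonal hyperbolic planes, provided in the global case that both indices are at least $m$ at every real place. This proves the first assertion.

Each component of $W_p$ has dimension at least $7m$. In it, the projection of $v$ determines a subspace of dimension at most $m$, which lies in a non-singular subspace of dimension at most $2m$. The orthogonal complement of the latter has dimension at least $5m\geq2m+3$. This proves the second assertion.
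\end{proof}

\end{document}
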